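\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calB}{{\mathcal B}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Density and separation of Fekete sets in general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local density theorem, with optimal remainder, for weighted Fekete sets in a general external potential. For analytic, strictly subharmonic potentials we then show that the separation constant always lies strictly between $\sqrt2$ and the spacing of the triangular lattice.
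\end{abstract}

\maketitle

Let $Q:\C\to\R\cup\{+\infty\}$ be an external potential. An $n$-\textit{Fekete set} $\calF_n=\{\zeta_j\}_1^n$ is a minimizer of
$$H_n=\sum_{j\ne k}\log\frac1{|\zeta_j-\zeta_k|}+n\sum_{j=1}^nQ(\zeta_j).$$
On a macroscopic scale such a set follows the \textit{equilibrium measure} $\sigma$. This is the probability measure which minimizes $\int (U^\sigma+Q)\,d\sigma$, where $U^\sigma(\zeta)=-\int\log|\zeta-\eta|\,d\sigma(\eta)$. Its support $S$ is the \textit{droplet}.

Ameur's density theorem \cite{A} describes Fekete sets on the scale $n^{-1/2}$ when $Q$ is real-analytic and strictly subharmonic. It gives the separation constant the lower bound $1/\sqrt e$. It also shows that the Beurling-Landau density is $1$ in the bulk, $0$ near singular boundary points and, under a translation invariance hypothesis, $1/2$ near regular boundary points.

In this note we improve both parts. We compare $\calF_n$ with $n\sigma$ in an arbitrary disk, by an inequality whose constant does not depend on $Q$ and which asks for no smoothness of $Q$ or $S$. We then raise the lower bound for the separation constant beyond $\sqrt2$. Finally, we show that the value suggested by the triangular lattice is not attained for any potential in the class of \cite{A}.

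\subsection*{Notation}
As in \cite{A}, $\Lap=\d\dbar$ and $dA=dx\,dy/\pi$. Functions act as distributions through $dA$, so that $\Lap\log|z|^2=\dbar(1/z)=\delta_0$. The open disk with center $p$ and radius $r$ is $D(p,r)$, and $\chi_E$ is the indicator of $E$. We put $N_n(\Omega)=\#(\calF_n\cap\Omega)$, and always take $n\ge2$.

\section{Introduction; statement of results}

\subsection{Assumptions on the potential}\label{ass}
We suppose that $Q$ is lower semicontinuous, that it is finite on a set of positive capacity, and that $\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|^2>1$. By \cite[Theorem I.1.3]{ST} there is a constant $\gamma$ such that $Q+2U^\sigma\le\gamma$ on $S$, while $Q+2U^\sigma\ge\gamma$ outside a polar set. A dip of $Q$ on a polar set can trap Fekete points without affecting $\sigma$. We therefore assume, as in \cite[Section 6.2]{A}, that the exceptional set is empty:
\begin{equation}\label{frost}
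Q+2U^\sigma\ge\gamma\quad\text{on }\C,\qquad\text{with equality on }S.
\end{equation}
These are our only standing assumptions.

We say that $Q$ is of \textit{class} (A) if, in addition, it is real-analytic with $\Lap Q>0$ in a neighbourhood of $S$. This is the setting of \cite{A}. In this case $d\sigma=\chi_S\Lap Q\,dA$, and Sakai's theorem gives the following description of $S$; see \cite{Sa} and \cite{A,AKMW}. The boundary is an analytic arc near each of its points, apart from finitely many cusps and double points. Near such a singular point $p_*=0$, after a rotation,
\begin{equation}\label{sakai}
S=\{x+iy;\ f_-(x)\le y\le f_+(x)\},\qquad f_+(x)-f_-(x)\asymp|x|^\lambda .
\end{equation}
Here $\lambda>1$, the functions $f_\pm$ are $C^1$ with $f_\pm'(0)=0$, and $x\ge0$ in the case of a cusp.

\subsection{The load of a disk}
Fix exponents $0<\alpha\le2$ and $\beta\ge0$.

\begin{defn}
The \textit{load} $M_n(p,r)$ of the disk $D(p,r)$ is the least $M\in[2,\infty]$ such that
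\begin{equation}\label{load}
n\sigma(D(\zeta,t))\le M\Big(\frac tr\Big)^\alpha\Big(1+\frac{|\zeta-p|}r\Big)^\beta,\qquad \zeta\in\C,\quad 0<t\le r.
\end{equation}
\end{defn}

In typical cases the load is comparable to the expected number of points in the disk. For instance, call $\sigma$ \textit{homogeneous} if, for some $K,\alpha,\beta$,
\begin{equation}\label{hom}
K^{-1}s^\beta\le\frac{\sigma(D(\zeta,sr))}{\sigma(D(\zeta,r))}\le Ks^\alpha,\qquad\zeta\in S,\quad 0<r,s\le1.
\end{equation}
We shall see that then $M_n(p,r)\le2+Cn\sigma(D(p,r))$ for $p\in S$ and bounded $r$.

\subsection{Density and separation}
The first three theorems concern density.

\begin{mth}\label{T1}
For every Fekete set, every disk $D(p,r)$ and every $f\in C^2_0(D(p,r))$,
$$\Big|\sum_{j=1}^nf(\zeta_j)-n\int f\,d\sigma\Big|\le C\,r^2\|\Lap f\|_\infty\log M_n(p,r),$$
where $C$ depends only on $\alpha$ and $\beta$. The logarithm cannot be replaced by a function which is $o(\log M)$.
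\end{mth}

\begin{mth}\label{T2}
Let $\Omega$ be a bounded Borel set whose boundary is covered by finitely many disks $D(p_i,r_i)$. Then, with $C=C(\alpha,\beta)$,
$$|N_n(\Omega)-n\sigma(\Omega)|\le C\sum_iM_n(p_i,r_i).$$
\end{mth}

\begin{mth}\label{T3}
Let $D_n=D(p_n,r_n)$, where $p_n\in S$, the radii are bounded, and $n\sigma(D_n)\to\infty$. If $Q$ is of class \textup{(A)}, then
$$N_n(D_n)/n\sigma(D_n)\to1.$$
The same holds for any $Q$ such that $\sigma$ is homogeneous, provided that
\begin{equation}\label{ann}
\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\sigma\big(D(p_n,(1+\eps)r_n)\setminus D(p_n,(1-\eps)r_n)\big)}{\sigma(D_n)}=0.
\end{equation}
\end{mth}

For $Q$ of class (A), the \textit{asymptotic separation constant} of a family $\calF=\{\calF_n\}$ of Fekete sets is
$$\Delta(\calF)=\liminf_{n\to\infty}\,\min_{j\ne k}\sqrt{n\Lap Q(\zeta_j)}\,|\zeta_j-\zeta_k|.$$
In these units there is one point per Euclidean area $\pi$. The triangular lattice of that density has spacing
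$$a=\big(2\pi/\sqrt3\,\big)^{1/2}=1.9046\ldots$$

\begin{mth}\label{T4}
There is an absolute constant $\delta>0$ such that, for every $Q$ of class \textup{(A)} and every family of Fekete sets,
$$\sqrt2+\delta\le\Delta(\calF)\le a-\delta.$$
\end{mth}

\subsubsection*{Comments}
Suppose that $\sigma$ has a bounded density, and take $\alpha=2$, $\beta=0$. Disks of radius $n^{-1/2}$ then have bounded load. Theorem \ref{T2} thus gives $N_n(D)=n\sigma(D)+O(L)$ for all disks $D$ of radius $L/\sqrt n$, $L\ge1$. This special case already contains Theorems 2--4 of \cite{A}, without the translation invariance hypothesis. Theorem \ref{T3} says more at singular points: it replaces the statement that the density vanishes by an asymptotic formula, which is valid all the way to the tip of a cusp.

The study of these densities began in \cite{AOC}. For connected droplets with smooth boundary, translation invariance was removed by Ameur and Romero \cite{AR}, using the work of Hedenmalm and Wennman \cite{HW}. In the same setting Marceca and Romero \cite{MR} obtained the remainder $O(L\sqrt{\log L}\log\log L)$, and $O(L)$ in the bulk. Earlier bounds of perimeter order, for squares away from the boundary, are due to Rota Nodari and Serfaty \cite{NS} and to Armstrong and Serfaty \cite{AS}. Several of these papers also treat positive temperature, which we do not.

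Those results concern regions where $\sigma$ has a density bounded above and below. Theorems \ref{T1} and \ref{T2} also cover the bulk singularities and doubly singular boundary points left aside in \cite{A}, as well as hard edges and measures on curves; see Section \ref{conc}. The proofs use no correlation kernels. Estimating the potential of a Fekete set from its extremal property is a classical idea, which gives global errors in terms of $\log n$ for unweighted sets on continua \cite{AB,KM}. Here the error depends on $n$ only through the load of the disk.

As for separation, an unpublished argument of Lieb gives the constant $1$ in our units when $\Lap Q$ is constant; see \cite[Lemma 4.4]{LRY}, and \cite[Theorem 4]{NS} for a version with variable density. Our lower bound starts from a two-point form of that argument. The gain $\delta$ comes from Theorem \ref{T1}.

In \cite{A} it is suggested, on the basis of Abrikosov's conjecture, that $\Delta(\calF)$ might equal $\sqrt{2/\sqrt3}$. This is the spacing of the triangular lattice with one point per unit Euclidean area, so the number to be expected is really $a$. Theorem \ref{T4} excludes both values, even for $Q=|\zeta|^2$. This does not conflict with the recently announced proofs that the triangular lattice minimizes the bulk energy \cite{O,MS}, since our short distances occur at the boundary. The constant $\delta$ is obtained by compactness, and the exact value of $\Delta(\calF)$ remains unknown.

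\section{Preparations: the potential of a Fekete set}\label{prep}

In this section and in the proofs of Theorems \ref{T1} and \ref{T2}, constants depend only on $\alpha$ and $\beta$. An affine change of variable preserves Fekete sets, equilibrium measures and loads. We may thus consider the disk $D(0,1)$, and assume that $M=M_n(0,1)$ is finite. Then $U^\sigma$ is continuous. Write
$$\mu=\sum_j\delta_{\zeta_j},\quad\nu=n\sigma,\quad V=-2nU^\sigma,\quad u(\zeta)=\sum_j\log|\zeta-\zeta_j|^2-V(\zeta).$$
Thus $\Lap u=\mu-\nu$ and $u(\infty)=0$. Since a disk of radius $t>r$ is covered by $C(t/r)^2$ disks of radius $r$, we also have
\begin{equation}\label{grow}
M_n(p,sr)\le Cs^{2+\beta}M_n(p,r),\qquad s\ge1.
\end{equation}

\subsection{The extremal property}

\begin{lem}\label{ext}
The Fekete set maximizes
$$\Phi(\eta_1,\ldots,\eta_n)=\sum_{j<k}\log|\eta_j-\eta_k|^2-\sum_jV(\eta_j)$$
over $\C^n$. In particular, $v_j(\zeta)=u(\zeta)-\log|\zeta-\zeta_j|^2$ attains its maximum $b_j$ at $\zeta_j$.
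\end{lem}

\begin{proof}
By \eqref{frost}, $n^2\gamma-H_n\le\Phi$, with equality on $S^n$. In each variable, $\Phi$ is subharmonic off $S$ and tends to $-\infty$ at infinity. Hence
$$\sup_{\C^n}\Phi=\sup_{S^n}\Phi\le n^2\gamma-H_n(\calF_n)\le\Phi(\calF_n).\qedhere$$
\end{proof}

\subsection{A lower bound near each point}
Put $\rho_j=\big(M(1+|\zeta_j|)^\beta\big)^{-1/\alpha}\le1$, so that $\nu(D(\zeta_j,t))\le(t/\rho_j)^\alpha$ for $t\le1$. Let $c=\frac12e^{-1/\alpha}$ and $B_j=D(\zeta_j,c\rho_j)$.

\begin{lem}\label{loc}
The disks $B_j$ are disjoint, and $v_j\ge b_j-6/\alpha$ on $\overline B_j$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Green function of $D=D(\zeta_j,\rho_j)$, and put $g=2\int_D\mathcal G(\cdot,\eta)\,d\nu(\eta)\ge0$. Then
$$g(\zeta_j)=2\int_0^{\rho_j}\nu(D(\zeta_j,t))\,\frac{dt}t\le\frac2\alpha.$$
The function $h=v_j-b_j-g$ satisfies $h\le0$, $h(\zeta_j)\ge-2/\alpha$, and $\Lap h=\mu-\delta_{\zeta_j}$ in $D$.

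If $\zeta_k\in D$ and $k\ne j$, the maximum principle gives $h\le-2\mathcal G(\cdot,\zeta_k)$. Evaluating at $\zeta_j$, we find $|\zeta_k-\zeta_j|\ge2c\rho_j$. This proves disjointness, and shows that $h$ is harmonic in $D(\zeta_j,2c\rho_j)$. By Harnack's inequality, $v_j-b_j\ge h\ge3h(\zeta_j)$ on $\overline B_j$.
\end{proof}

\subsection{Oscillation of the potential}
Let $\zeta_1$ be a Fekete point of least modulus, and put $R=2+|\zeta_1|$ and $\Lambda=\log(MR)$.

\begin{lem}\label{osc}
We have $u\le b_1+C\Lambda$ on $D(0,2R)$, and
$$\int_{D(0,2R)}|u-b_1|\,dA\le CR^2\Lambda.$$
\end{lem}

\begin{proof}
The upper bound follows from $v_1\le b_1$. For the lower bound, pick $\eta\in\d B_1$. By Lemmas \ref{ext} and \ref{loc}, we have for every $k$
$$b_k\ge u(\eta)-\log|\eta-\zeta_k|^2\ge b_1-C\Lambda-2\log(1+|\zeta_k|).$$
Another application of Lemma \ref{loc}, together with the definition of $\rho_k$, gives
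\begin{equation}\label{inB}
u(\zeta)\ge b_1-C\Lambda-C_1\log(1+|\zeta_k|)-\log\frac{(c\rho_k)^2}{|\zeta-\zeta_k|^2},\qquad\zeta\in\overline B_k,
\end{equation}
where $C_1=2+2\beta/\alpha$. If $\zeta\in\d B_k$, then $|\zeta-\zeta_1|\ge c\rho_1$, and so
$$1+|\zeta_k|\le R+|\zeta-\zeta_1|\le|\zeta-\zeta_1|\big(1+R/(c\rho_1)\big).$$
It follows that
$$u(\zeta)+C_1\log|\zeta-\zeta_1|\ge b_1-C\Lambda$$
on all the circles $\d B_k$. The left side is superharmonic outside the disks and tends to $+\infty$ at infinity. The inequality therefore holds everywhere outside the disks.

Thus $u\ge b_1-C\Lambda$ on $D(0,2R)$, except that the last term of \eqref{inB} must be added on $B_k$. The integral of that term over $B_k$ is minus the $dA$-measure of $B_k$. The disks concerned are disjoint and lie in $D(0,2R+1)$, and the lemma follows.
\end{proof}

\section{The density theorems}

\subsection{Proof of Theorem \ref{T1}}
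We keep the normalization of Section \ref{prep} and put $d=|\zeta_1|$. If $d\le4$, the estimate follows from Lemma \ref{osc} and the identity
$$\int f\,d(\mu-\nu)=\int(u-b_1)\Lap f\,dA.$$

Let $d>4$. There are no Fekete points in $D(0,d)$, so Jensen's formula gives
$$2\nu(D(0,1))\log t\le u(0)-\frac1{2\pi}\int_0^{2\pi}u(te^{i\theta})\,d\theta,\qquad d/2<t<d.$$
Averaging over $t$ and using Lemma \ref{osc}, we obtain
$$\nu(D(0,1))\le C\,\frac{\log(Md)}{\log(d/2)}\le C\log M.$$
Now $\int f\,d\mu=0$, and $\|f\|_\infty\le\|\Lap f\|_\infty$ by comparison with $1-|\zeta|^2$. This proves the estimate. Its optimality is shown in Section \ref{sharp}. \qed

\subsection{The electric field}

\begin{lem}\label{field}
Let $M=M_n(p,r)<\infty$. Then $(\mu+\nu)(D(p,4r))\le CM$, and for almost every $\zeta\in D(p,2r)$,
$$|\d u(\zeta)|\le\int_{D(p,4r)}\frac{d(\mu+\nu)(\eta)}{|\zeta-\eta|}+C\,\frac{\log M}r.$$
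\end{lem}

\begin{proof}
Let $p=0$ and $r=1$. The first claim follows from \eqref{grow} and Theorem \ref{T1}, applied to a bump function. Next take a smooth $\psi$ with $0\le\psi\le1$, which is supported in $D(0,4)$ and equals $1$ on $D(0,3)$. Then
$$\d u(\zeta)=\int\frac{\psi(\eta)}{\zeta-\eta}\,d(\mu-\nu)(\eta)+\sum_{k\ge1}\int f_k\,d(\mu-\nu),\quad f_k(\eta)=\frac{\psi(2^{-k}\eta)-\psi(2^{1-k}\eta)}{\zeta-\eta}.$$
Here $f_k\in C_0^2(D(0,2^{k+2}))$ and $\|\Lap f_k\|_\infty\le C2^{-3k}$. By Theorem \ref{T1} and \eqref{grow}, the $k$th term is $O(2^{-k}(k+\log M))$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Choose smooth functions $0\le\psi_i\le1$ which equal $1$ on $D(p_i,r_i)$, are supported in $D(p_i,2r_i)$, and satisfy $|\nabla\psi_i|\le C/r_i$. Then $f=\chi_\Omega\prod_i(1-\psi_i)$ is smooth with compact support. By Lemma \ref{field}, $\int|f-\chi_\Omega|\,d(\mu+\nu)\le C\sum_iM_n(p_i,r_i)$. The same lemma gives
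$$\Big|\int f\,d(\mu-\nu)\Big|=\Big|\int\dbar f\,\d u\,dA\Big|\le\sum_i\frac C{r_i}\int_{D(p_i,2r_i)}|\d u|\,dA\le C\sum_iM_n(p_i,r_i).$$
The theorem follows. \qed

\subsection{Proof of Theorem \ref{T3}}
Constants may now depend on $Q$ and on the bound for the radii. Assume first that $\sigma$ is homogeneous. Since $\inf_{\zeta\in S}\sigma(D(\zeta,1))>0$, we can enlarge $K$ so that the left inequality in \eqref{hom} holds for all $r$, and the right one for $r$ in any given bounded range.

Let $p\in S$ and $t\le r$. If $D(\zeta,t)$ contains a point $\zeta'\in S$, then
\begin{align*}
\sigma(D(\zeta,t))&\le\sigma(D(\zeta',2t))\le C(t/r)^\alpha\sigma(D(p,|\zeta-p|+3r))\\
&\le C(t/r)^\alpha(1+|\zeta-p|/r)^\beta\sigma(D(p,r)).
\end{align*}
Hence $M_n(p_n,r_n)\le2+Cm_n$, where $m_n=n\sigma(D_n)$. We apply Theorem \ref{T1} to smooth majorants and minorants of $\chi_{D_n}$. For large $n$ this places $N_n(D_n)$ between the two numbers
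$$n\sigma\big(D(p_n,(1\pm\eps)r_n)\big)\pm C\eps^{-2}\log m_n.$$
Together with \eqref{ann}, this gives $N_n(D_n)/m_n\to1$.

It remains to verify \eqref{hom} and \eqref{ann} for class (A). Both are clear if $p$ stays away from the singular points, or if $r$ is bounded below, for then $\sigma(D(p,r))\asymp r^2$. For $p\in S$ near a singular point $p_*$ and small $r$, \eqref{sakai} gives
$$\sigma(D(p,r))\asymp r\min\{r,w\},\qquad w=(r+|p-p_*|)^\lambda.$$
This implies \eqref{hom} with $\alpha=1$ and any $\beta\ge1+\lambda$.

Fix a small $c_0>0$. If $w\ge c_0r$, the annulus in \eqref{ann} has measure $O(\eps r^2)$. If $w<c_0r$, then $S\cap D(p,2r)$ is covered by vertical translates of the graph of $f_-$, through a range of length $O(w)$. These graphs have small slope and pass within $r/10$ of $p$, so each meets the annulus in a set of length $O(\eps r)$. The annulus then has measure $O(\eps rw)$. In both cases its measure is $O(\eps\,\sigma(D(p,r)))$. \qed

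\section{Limiting configurations; the lower bound}

In this section and the next, $Q$ is of class (A). Then $\calF_n\subset S$. Indeed, if $\zeta_j\notin S$, the maximum principle makes $v_j$ constant near $\zeta_j$. We could then move $\zeta_j$ without changing $\Phi$. But this would destroy the equations $\d\Phi/\d\eta_k=0$, $k\ne j$, which hold at every maximum since $V\in C^1$.

\subsection{Rescaling}

\begin{defn}
A \textit{limiting configuration} is a triple $(Z,\Sigma,u)$. Here $\Sigma$ is the plane, a closed half-plane, a closed strip or a line, $Z=\{z_j\}$ is a locally finite subset of $\Sigma$, and $u$ is real with $\Lap u=\sum_j\delta_{z_j}-\chi_\Sigma$. We require the following, for a fixed absolute constant $C_0$ and all $R\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $f\in C_0^2$ is supported in a disk of radius $R$, then
$$\Big|\sum_j f(z_j)-\int_\Sigma f\,dA\Big|\le C_0R^2\log(2R)\|\Lap f\|_\infty.$$
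\item $|\d u(z)|\le C_0(1+1/\dist(z,Z))$. Moreover, $|\d u(z)|\le C_0\log(2R)/R$ when $\dist(z,\Sigma)>4R$.
\item $u(z)-\log|z-z_j|^2$ is maximal at $z_j$.
\item If $j\ne k$ and $w(z)=u(z)-\log|(z-z_j)(z-z_k)|^2$, then $w(z)+w(z')+\log|z-z'|^2$ is maximal at $(z_j,z_k)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{blow}
Let $p_n\in S$, $\theta_n\in\R$, and rescale by $z=e^{-i\theta_n}\sqrt{n\Lap Q(p_n)}(\zeta-p_n)$. Every subsequence has a further subsequence along which the rescaled Fekete sets and measures $n\sigma$ converge locally to $Z$ and $\chi_\Sigma\,dA$, for some limiting configuration $(Z,\Sigma,u)$.
\end{lem}

\begin{proof}
By Section \ref{ass}, we may assume that the rescaled measures converge to $\chi_\Sigma\,dA$, where $\Sigma$ is of the stated type and contains all limit points of the rescaled droplets. Their densities are at most $1+C_Q|z|/\sqrt n$. Take $\alpha=2$ and $\beta=1$. Any fixed disk of radius $R\ge1$ in the $z$-plane then has load at most $2R^2$ for large $n$.

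By Lemma \ref{loc} the rescaled points are locally uniformly separated, so we may assume that they converge. In a fixed disk, subtract from the rescaled potential its logarithmic poles. The remainder has bounded Laplacian, and its gradient is bounded in $L^1$ by Lemma \ref{field}. Up to additive constants, it is thus precompact in $C^1_{\rm loc}$. A diagonal argument produces $u$. Properties (a) and (b) follow from Theorem \ref{T1} and Lemma \ref{field}, while (c) and (d) follow from Lemma \ref{ext}.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{T4}}

\begin{lem}\label{sep}
In a limiting configuration, $|z_j-z_k|>\sqrt2$ whenever $j\ne k$.
\end{lem}

\begin{proof}
After a translation the two points are $\pm t_0$. Suppose that $|t_0|\le r_0=1/\sqrt2$. With $w$ as in (d), put $h(t)=w(t)+w(-t)+2|t|^2$. Then
\begin{equation}\label{laph}
\Lap h=\sum_{l\ne j,k}(\delta_{z_l}+\delta_{-z_l})+2-\chi_\Sigma(t)-\chi_\Sigma(-t)\ge0.
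\end{equation}
By (d), the function $h(t)+\log|t|^2-2|t|^2$ is maximal at $t_0$. Note that $\log s^2-2s^2$ has its only maximum on $(0,\infty)$ at $s=r_0$. If $|t_0|<r_0$, we get $h<h(t_0)$ on the circle $|t|=r_0$, contrary to the maximum principle.

Hence $|t_0|=r_0$. It follows that $h\le h(t_0)$ on that circle, and that $\nabla h(t_0)=0$. By Hopf's lemma $h$ is constant in $D(0,r_0)$, and \eqref{laph} shows that this disk lies in $\Sigma$.

In particular $\Sigma$ is not a line. The function $q=2\dist(\cdot,\Sigma)^2$ satisfies $\Lap q=1-\chi_\Sigma$. Thus $h(t)-q(t)-q(-t)$ is harmonic apart from logarithmic poles at $\pm z_l$, $l\ne j,k$. Being constant in a disk, it has no poles, and so $Z$ consists of two points. But $\Sigma\cap D(0,R)$ has measure at least a constant times $R$, which contradicts (a) for large $R$.
\end{proof}

By Lemma \ref{sep}, property (b) and the argument of Lemma \ref{blow}, the family of limiting configurations with $0\in\Sigma$ is sequentially compact, with $u$ taken modulo constants. Consider the infimum of all distances $|z_j-z_k|$ in all limiting configurations. Translating $z_j$ to the origin, we see that it is attained, and so it exceeds $\sqrt2$. By Lemma \ref{blow}, applied at one point of a closest pair in $\calF_n$, it is a lower bound for $\Delta(\calF)$. \qed

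\section{The triangular spacing is never attained}

The upper bound in Theorem \ref{T4} reduces to the following statement.

\begin{lem}\label{half}
A limiting configuration with $\Sigma=\{x+iy;\ y\le0\}$ contains two points at distance less than $a$.
\end{lem}

Indeed, by compactness there are then absolute constants $\delta>0$ and $R$ such that each of these configurations has two points in $D(0,R)$ at distance less than $a-\delta$. Lemma \ref{blow}, applied at a regular boundary point, gives $\Delta(\calF)\le a-\delta$.

To prove Lemma \ref{half}, we compute a dipole moment of the boundary layer from the equilibrium of forces. We then show that a packing with spacing $a$ cannot have this moment. Write $z_j=x_j+iy_j$.

\subsection{A sum rule}
Fix a limit $\operatorname{Lim}$ along an ultrafilter as $X\to\infty$. For functions $F$ and sequences $(c_j)$ which vanish outside a horizontal strip, put
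$$\av F=\operatorname{Lim}\frac\pi{2X}\int_{|x|<X}F\,dA,\qquad\av{c_j}_Z=\operatorname{Lim}\frac\pi{2X}\sum_{|x_j|<X}c_j.$$
Our functions will be uniformly locally integrable and our sequences bounded, so errors at $x=\pm X$ do not contribute. Note that $\av{\phi(y)}=\int\phi\,dy$.

Let $E=\d u$. The function $W=E-2iy\chi_\Sigma$ is meromorphic, with simple poles of residue $1$ on $Z$. Off $Z$ we define
$$G=E^2+W'.$$
In the interior of $\Sigma$ we have $G+1=E^2+\d E$. The next lemma is a zero temperature Ward identity (cf. \cite{AKM}), in the spirit of the Budd--Vannimenus sum rule for jellium surfaces \cite{BV}.

\begin{lem}
The function $G$ is bounded, and for $\phi=\phi(y)\in C_0^\infty(\R)$,
\begin{equation}\label{ward}
\av{\phi(y_j)}_Z-\int_{-\infty}^0\phi\,dy=-\frac i2\av{\phi'E}=\frac18\av{\phi''\chi_\Sigma G}.
\end{equation}
\end{lem}

\begin{proof}
By (b), the function $W+2iy_j-(z-z_j)^{-1}$ is holomorphic and uniformly bounded in $D(z_j,1)$. By (c) it vanishes at $z_j$. Hence
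\begin{equation}\label{force}
E(z)=(z-z_j)^{-1}+O(|z-z_j|),\qquad W'(z)=-(z-z_j)^{-2}+O(1),
\end{equation}
and $G$ is uniformly bounded near $Z$. Away from $Z$ it is bounded by (b) and Cauchy's estimates.

We have $\dbar G=-2\chi_\Sigma E$ off $Z$. As $G$ is bounded, this holds in the sense of distributions on $\C$. Testing it against $\phi'$ gives $\av{\phi'\chi_\Sigma E}=\frac i4\av{\phi''G}$. Testing $\dbar E=\sum\delta_{z_j}-\chi_\Sigma$ against $\phi$ gives the first equality in \eqref{ward}.

In $y>0$, both $E$ and $G$ are holomorphic, and by (b) they tend to zero uniformly as $y\to\infty$. By Cauchy's theorem, their means along each line $y=y_0>0$ vanish. Thus $\av{\phi'E}=\av{\phi'\chi_\Sigma E}$ and $\av{\phi''G}=\av{\phi''\chi_\Sigma G}$, which proves the second equality.
\end{proof}

\subsection{Cells}
Assume from now on that all distances in $Z$ are at least $a$. Put
$$r=\frac a{\sqrt3},\qquad r^2=\frac{2\pi}{3\sqrt3}=1.209\ldots,\qquad\kappa=r^2-1,\qquad\tau=5r^2-6>0.$$
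We shall twice use the fact that, on $(0,\pi/2]$,
\begin{equation}\label{sign}
\theta-r^2\sin\theta\cos\theta\quad\text{has the sign of}\quad\theta-\pi/6.
\end{equation}

We use the truncated Voronoi cells familiar from the proof of Thue's packing theorem \cite{FT}. Let $\calB=\bigcup_jD(z_j,r)$, and let $P_j$ be the part of $D(z_j,r)$ which is closer to $z_j$ than to the other points. The cells $P_j$ tile $\calB$.

No point lies in three of the disks, since $a=\sqrt3\,r$. Hence $P_j$ is obtained from its disk by removing disjoint caps, one for each $k$ with $0<|z_j-z_k|<2r$. The half-angle of the cap is $\theta_{jk}=\arccos(|z_j-z_k|/2r)\le\pi/6$. By \eqref{sign}, its $dA$-measure is
$$r^2(\theta_{jk}-\sin\theta_{jk}\cos\theta_{jk})/\pi\le\kappa\theta_{jk}/\pi.$$
Let $\omega_j=2\pi-2\sum_k\theta_{jk}$ be the angular measure of $\d D(z_j,r)\setminus\calB$. The \textit{excess} $e_j=\int_{P_j}dA-1$ then satisfies
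\begin{equation}\label{exc}
e_j\ge\kappa\,\omega_j/2\pi\ge0.
\end{equation}
Moreover, $e_j=0$ only if $z_j$ has six neighbours at distance $a$, forming a regular hexagon.

Computing the first moments of the caps, we find
\begin{equation}\label{mom}
\int_{P_j}(z-z_j)\,dA=\sum_k\lambda_{jk}(z_j-z_k),\qquad\lambda_{jk}=\lambda_{kj}=\frac{2r^3\sin^3\theta_{jk}}{3\pi|z_j-z_k|}.
\end{equation}
We shall need the bounded quantities
$$\Gamma_j=\int_{P_j}(G+1)\,dA,\qquad I_j=\int_{P_j}(y-y_j)^2\,dA+\sum_k\lambda_{jk}(y_j-y_k)^2.$$

\begin{lem}\label{deep}
For each $\eps>0$ there is an $R$ with the following property. If $y_j\le-R$, and $e_k\le1/R$ for all $z_k\in D(z_j,R)$, then $|\Gamma_j|+|I_j-\frac38r^2|\le\eps$.
\end{lem}

\begin{proof}
By translation and compactness, it suffices to show that $\Gamma_j=0$ and $I_j=\frac38r^2$ when $\Sigma=\C$, $z_j=0$ and all excesses vanish. (The functions $E^2+\d E$ converge boundedly, and locally uniformly off $Z$.) In this case $Z$ is a triangular lattice of spacing $a$, and $P_j$ is a regular hexagon of circumradius $r$. The two terms of $I_j$ are $\frac5{24}r^2$ and $3a^2\cdot r^3/(12\pi a)=\frac16r^2$, with sum $\frac38r^2$.

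Let $\xi=e^{2\pi i/3}$. The function $E(z)-\xi E(\xi z)$ is entire and bounded, and by \eqref{force} it vanishes at $0$. It is therefore zero. Consequently $E^2+\d E$ is multiplied by $\xi^{-2}$ under the rotation $z\mapsto\xi z$, and its integral over the hexagon vanishes.
\end{proof}

\subsection{The moment of the boundary layer}
Fix a smooth $\phi_1\ge0$ on $(-\infty,0]$ which vanishes for $y\le-2$ and equals $-y$ for $y\ge-1$. For large $L$, choose $\phi\in C_0^\infty(\R)$ with $\phi(y)=L\phi_1(y/L)$ for $y\le0$ and $\phi(y)=-y$ for $0\le y\le2$. On $y\le2$, the derivatives $\phi''=O(1/L)$ and $\phi'''=O(1/L^2)$ vanish outside $[-2L,-L]$.

\begin{lem}\label{layer}
As $L\to\infty$,
$$T_L:=2\av{\phi\,(\chi_\Sigma-\chi_\calB)}+2\av{e_j\phi(y_j)}_Z\to\kappa-\frac\tau8.$$
\end{lem}

\begin{proof}
Let $\Pi=\{-3L\le y\le-L/2\}$. The first equality in \eqref{ward}, applied to a smoothing of $\chi_\Pi$ on the unit scale, gives $\av{\chi_\Pi(z_j)}_Z=\av{\chi_\Pi}+O(1)$. Also $\av{\chi_{\Pi\cap\calB}}=\av{(1+e_j)\chi_\Pi(z_j)}_Z+O(1)$. Therefore
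$$\av{e_j\chi_\Pi(z_j)}_Z+\av{\chi_{\Pi\setminus\calB}}=O(1).$$
So for fixed $\eps$, the number per unit length of points with $-2L\le y_j\le-L$ to which Lemma \ref{deep} does not apply is bounded as $L\to\infty$. Moreover, the first equality in \eqref{ward}, applied to $\phi''\chi_\Sigma$, shows that $\av{\phi''(y_j)}_Z\to\int_{-\infty}^0\phi''=-1$. We conclude that
$$\av{\phi''\chi_\Sigma(G+1)}=\av{\phi''(y_j)\Gamma_j}_Z+O(1/L)\to0,\qquad\av{\phi''(y_j)I_j}_Z\to-\tfrac38r^2.$$
The sum rule \eqref{ward} now becomes
\begin{equation}\label{dip}
\av{\phi(y_j)}_Z-\av{\phi\chi_\Sigma}\to\tfrac18.
\end{equation}

Next expand $\phi$ to second order in each cell. By \eqref{mom} and the symmetry of $\lambda_{jk}$, the linear terms contribute
$$\tfrac12\Big\langle\sum_k\lambda_{jk}(y_j-y_k)\big(\phi'(y_j)-\phi'(y_k)\big)\Big\rangle_Z.$$
Hence
$$\av{\phi\chi_\calB}=\av{(1+e_j)\phi(y_j)}_Z+\tfrac12\av{\phi''(y_j)I_j}_Z+O(1/L).$$
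Combining this with \eqref{dip}, we get $T_L\to\frac38r^2-\frac14=\kappa-\tau/8$.
\end{proof}

\subsection{The top row}
Since $\tau>0$ and $6\sqrt2>8$, the following estimate contradicts Lemma \ref{layer}. It thus finishes the proofs of Lemma \ref{half} and Theorem \ref{T4}.

\begin{lem}
For $L\ge3$ we have $T_L\ge\kappa-\tau/(6\sqrt2)$.
\end{lem}

\begin{proof}
Let $g(x)=\sup\{y;\ x+iy\in\calB\}$. The function $\phi(\chi_\Sigma-\chi_\calB)$ is nonnegative. Since all centers lie in $\Sigma$, it equals $|y|$ between the real axis and the graph of $g$, as long as $y\ge-L$. So $2\int\phi(\chi_\Sigma-\chi_\calB)\,dy$ is at least $g^2$ where $g>-1$, and at least $1$ elsewhere.

Where $g>-1$, the graph consists of arcs of the sets $\d D(z_j,r)\setminus\calB$ with $|y_j|\le3$. On such an arc $g=s-|y_j|$, where $s=\sqrt{r^2-(x-x_j)^2}$, and the element of angle is $dx/s$. In view of \eqref{exc}, we obtain
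$$T_L\ge\operatorname{Lim}\frac1{2X}\int_{-X}^XJ\,dx,$$
where $J=1$ if $g\le-1$, and otherwise
$$J=g^2+\kappa|y_j|/s=\kappa+g\,(g-\kappa/s).$$
In particular $J\ge\kappa$ wherever $g\le0$.

Positive values of $g$ come only from disks with $|y_j|<r$. The abscissas $x_j$ of these disks are at least $\sqrt{a^2-r^2}=\sqrt2\,r$ apart. Fix one of them. No other such disk reaches the line $x=x_j$. As $x$ moves away from $x_j$ by at most $r$, the upper boundary of our disk descends, while those of the others ascend. Hence the set where $g=s-|y_j|>0$ is an interval containing $x_j$.

On this interval $J-\kappa$ has the sign of $gs-\kappa$, which decreases with $|x-x_j|$. Thus the integral of $J-\kappa$ over the part on either side of $x_j$ is nonnegative, or else at least as large as the integral obtained by following the circle all the way down to the real axis. With $|y_j|=r\cos\theta$, the latter is
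$$\int_0^\theta\big[r^3(\cos t-\cos\theta)^2\cos t-\kappa r(\cos t-\cos\theta)\big]\,dt=rF(\theta),$$
where
$$F(\theta)=\sin\theta-\theta\cos\theta-\tfrac13r^2\sin^3\theta.$$
Now $F'(\theta)=\sin\theta\,(\theta-r^2\sin\theta\cos\theta)$. By \eqref{sign},
$$F(\theta)\ge F(\pi/6)=\tfrac12-\tfrac38r^2-\tfrac1{24}r^2=-\tau/12.$$
Each disk therefore contributes at least $-r\tau/6$ to $\int(J-\kappa)\,dx$. There are at most $1/(\sqrt2\,r)$ such disks per unit length, and the lemma follows.
\end{proof}

\section{Concluding remarks: sharpness and singular potentials}\label{conc}

\subsection{The logarithm is needed}\label{sharp}
We prove the last assertion of Theorem \ref{T1}. Since the constant there is independent of $Q$, the potential may depend on $n$.

Let $n\ge3$ and $c_l=e^{2\pi il/n}$. Let $K_l$ be the closed disk about $c_l$ of radius $\eps=e^{-An}$, where $A$ is a large absolute constant. Let $n\sigma$ spread the mass $m_l=1+\frac14\re c_l$ uniformly over $K_l$. Put $Q=-2U^\sigma$ on $\bigcup K_l$ and $Q=+\infty$ elsewhere. Then \eqref{frost} holds, and $\sigma$ is the equilibrium measure. Since $\sum_{l'\ne l}\big|\log|c_l-c_{l'}|\big|=O(n)$, we have $nQ=-2m_lAn+O(n)$ on $K_l$.

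Suppose that the largest number of Fekete points in one disk is $k\ge2$. Then some disk is empty. Moving a point from the former disk to the latter lowers $H_n$ by at least
$$\big(2(k-1)-\tfrac52+\tfrac32\big)An-O(kn)=(2k-3)An-O(kn).$$
This is positive when $A$ is large. So each disk contains exactly one point.

Fix $f\in C_0^\infty(D(0,2))$ with $f(\zeta)=\re\zeta$ on $D(0,3/2)$. Then $\sum f(\zeta_j)=O(n\eps)$, whereas $n\int f\,d\sigma=n/8$. On the other hand $n\le M_n(0,2)\le5\eps^{-2}$, so that $\log M_n(0,2)=O(n)$. This proves optimality. The example also shows that a relative error of order one can occur once $\log M_n$ is comparable to the number of points in the disk.

\subsection{Zeros and poles of the density}
Suppose that $d\sigma\le C|\zeta-p|^{2k-2}\,dA$ for some real $k>0$, and take $\alpha=\min\{2,2k\}$, $\beta=|2k-2|$. Let $r=Ln^{-1/2k}$ with $L$ large, and put $s=rL^{-k}$, so that $ns^2r^{2k-2}=1$. By \eqref{load}, the disks of radius $s$ centered on $\d D(p,r)$ have bounded load. Theorem \ref{T2} gives
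$$N_n(D(p,r))=n\sigma(D(p,r))+O(L^k).$$
This applies at every zero of $\Lap Q$ in $S$ when $Q$ is real-analytic near $S$, and requires no knowledge of the shape of the droplet. For example, take the lemniscate potential $|\zeta|^{2k}-2k^{-1/2}\re\zeta^k$, where $k\ge2$ is an integer. Its droplet, rescaled at $p=0$, tends to $\{\re z^k\ge0\}$, see \cite{AKMW}. For large $n$ the count is thus $\frac k2L^{2k}+O(L^k)$.

\subsection{Hard edges and curves}
Suppose that $\sigma(D(\zeta,t))\le Ct$. This is so for a bounded density on the real line, or when a hard edge adds a bounded density on a smooth curve. With $\alpha=1$ and $\beta=0$ we have $M_n(p,L/n)\le2+CL$, so Theorem \ref{T1} has remainder $O(\log L)$ down to the scale $1/n$.

Finally, the equilibrium measure of a quasicircle is doubling \cite{JK}. Since the curve is connected, the measure is homogeneous. Theorem \ref{T3} therefore applies to the classical Fekete points of any quasicircle, for disks satisfying \eqref{ann}.

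\end{document}
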